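\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}

\title[A density theorem for unitary groups of group factors]{On a Borel density theorem for unitary groups of group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a mixed-identity-free countable group, for instance a non-abelian free group or $PSL_n(\Z)$. We classify all non-discrete closed subgroups of the projective unitary group of $L(G)$ that are normalized by $G$. Each of them has an open subgroup which is the unitary group of $L(N)$, or of a real form of $L(N)$, for a normal subgroup $N\lhd G$. This gives a counterpart of the fact that a subgroup of a simple Lie group containing a lattice is discrete or dense. As corollaries, we obtain maximal closed subgroups and explicit topological generators of the projective unitary group of $L(G)$.
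\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable icc group and let $M=L(G)$ be its group factor, with trace $\tau$ and canonical unitaries $u_g$. With the topology of the norm $\|\cdot\|_2$, the unitary group $\U(M)$ and its quotient $P\U(M)=\U(M)/\T$ are Polish groups, and $G$ is a discrete subgroup of $P\U(M)$. Alekseev and Thom \cite{at} studied this inclusion in analogy with discrete subgroups of Lie groups.

Two classical facts govern the subgroups lying between a lattice and a connected, non-compact, center-free simple Lie group. The discrete ones are uniformly discrete, by the Zassenhaus lemma. The non-discrete ones are dense, by Borel's density theorem \cite{borel}. In \cite{at}, the first fact was established for $G\subseteq P\U(M)$ when $G$ is mixed-identity-free, and it was deduced that $G$ lies in a maximal discrete subgroup. This leaves the second fact: \emph{what are the non-discrete closed subgroups of $P\U(M)$ that contain $G$, or that are normalized by $G$?} We have not seen this question stated in print, and we know of no earlier answer for any icc group.

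The classical argument stops at its first step, because Cartan's closed subgroup theorem fails in $\U(M)$. A closed subgroup does have a Lie algebra, by Ando--Matsuzawa \cite{am}, but this Lie algebra can be zero even if the subgroup is not discrete. The self-adjoint unitaries of a masa form such a subgroup.

One special case of the question has attracted a lot of interest. If $P\subseteq M$ is a von Neumann subalgebra invariant under conjugation by $G$, then $\U(P)$ is a closed subgroup normalized by $G$. Following \cite{aj}, $G$ has the ISR property if every such $P$ equals $L(N)$ for a normal subgroup $N$. This holds for higher rank lattices \cite{ab,kp} and for acylindrically hyperbolic groups with trivial amenable radical \cite{aj,cds}. Recently, Amrutam--Klisse--Pagliero \cite[Corollary 6.5]{akp} proved it for all mixed-identity-free groups. In this paper, we answer the full question for the latter class.

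Recall that a non-trivial group $G$ is \emph{mixed-identity-free} (MIF) if for every non-trivial word $w\in G*\langle t\rangle$ there is $g\in G$ with $w(g)\neq e$. Examples include acylindrically hyperbolic groups with trivial finite radical and Thompson's group $V$ \cite{ho}, as well as $PSL_n(\Z)$ for $n\geq 2$ \cite{tomanov,ag}. For $N\lhd G$ and a homomorphism $\chi:N\to\T$ invariant under conjugation by $G$, set
\[
L_\chi(N)=\Big\{x=\sum_{g\in N}c_gu_g\in L(N):~c_g=\chi(g)\overline{c_g}\ \text{ for all } g\in N\Big\}.
\]
This is a real $*$-algebra, and $L_1(N)$ consists of the elements with real Fourier coefficients. We write $\U(R)$ for the group of unitaries in a real or complex $*$-algebra $R$. Closed subgroups of $P\U(M)$ are identified with closed subgroups of $\U(M)$ containing $\T$.

\begin{thm}\label{thm: group}
Let $G$ be a countable MIF group and let $\T\subseteq\HH\subseteq\U(L(G))$ be a subgroup. Then the following are equivalent.
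\begin{enumerate}
\item $\HH$ is closed and normalized by $G$, and $\HH/\T$ is not discrete.
\item There are normal subgroups $\{e\}\neq N\subseteq K$ of $G$ such that
\[
\HH=\T\cdot\U(R)\cdot\{u_k:k\in K\},
\]
where $R=L(N)$, or $R=L_\chi(N)$ for a $G$-invariant homomorphism $\chi:N\to\T$.
\end{enumerate}
\end{thm}

The groups containing $G$ are those with $K=G$. Denote by $PO(M)$ the image of $\U(L_1(G))$ in $P\U(M)$, and put $\gamma=(\sqrt5-1)/2$.

\begin{cor}\label{cor}
Let $G$ be a countable MIF group and $M=L(G)$.
\begin{enumerate}
\item $PO(M)$ is a maximal closed subgroup of $P\U(M)$.
\item If $G$ is simple, then a subgroup of $P\U(M)$ containing $G$ is discrete, dense in $PO(M)$, or dense in $P\U(M)$. Hence every maximal discrete subgroup containing $G$ is a maximal closed subgroup of $PO(M)$ or of $P\U(M)$.
\item Let $u\in\U(M)$ satisfy $\tau(u)>\gamma$. Assume that the Fourier support of $u$ normally generates $G$ and that $u$ lies in no $L_\chi(G)$. Then $G$ and $u$ generate a dense subgroup of $P\U(M)$.
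\end{enumerate}
\end{cor}

For example, let $G=PSL_n(\Z)$ with $n\geq3$, and let $g$ be the image of the elementary matrix $I_n+E_{12}$. Then $G$ and $\exp(\frac i2(u_g+u_g^*))$ generate a dense subgroup of $P\U(L(G))$.

We deduce Theorem \ref{thm: group} from a result about arbitrary II$_1$ factors. Asymptotically free sequences and real forms are defined in Section \ref{section: preliminaries}.

\begin{thm}\label{thm: general}
Let $M$ be a II$_1$ factor and let $\T\subseteq\HH\subseteq\U(M)$ be a closed subgroup. Assume that $\HH$ is normalized by an asymptotically free sequence of unitaries of $M$. Then exactly one of the following holds.
\begin{enumerate}
\item $|\tau(u)|\leq\gamma$ for all $u\in\HH\setminus\T$. In particular, $\HH/\T$ is discrete.
\item There are a subfactor $Q\subseteq M$ with $Q'\cap M=\C$ and an algebra $R$, equal to $Q$ or to a real form of $Q$, such that $\T\,\U(R)\subseteq\HH$ and $E_Q(u)=0$ for all $u\in\HH\setminus\T\,\U(R)$.
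\end{enumerate}
In the second case, every unitary of $M$ that normalizes $\HH$ normalizes $R$.
\end{thm}

Let us describe the proof. All computations take place in $M*L(\Z)$ and are then transferred to $M$. As in \cite{at}, iterated commutators of free conjugates tend to $1$. We show that they also do so in operator norm, at almost the same speed. In the Lie group arguments of Zassenhaus and Kuranishi (see \cite{ku,bg}), one would now extract a limiting direction by compactness. Here the directions may tend weakly to zero. Instead, we multiply many free copies of a suitable commutator. The fluctuations cancel, and what remains is a drift in a fixed direction inside $M$. This produces a one-parameter subgroup. A second free computation shows that the Lie algebra is, modulo scalars, the skew-adjoint part of an associative algebra. Finally, for $M=L(G)$, we identify this algebra by extracting Fourier coefficients, in the spirit of \cite{aj,akp}.

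Section \ref{section: preliminaries} contains the preliminary lemmas. Both theorems and the corollary are proved in Section \ref{section: proof}. We end with remarks and questions in Section \ref{section: remarks}.

\section{Preliminaries}\label{section: preliminaries}

Throughout, $E_B$ is the trace preserving conditional expectation onto a von Neumann subalgebra $B$, and $[x,y]=xy-yx$. An element is \emph{centered} if it has trace zero, and $x^\circ=x-\tau(x)$. Given a free family of subalgebras, a \emph{reduced word} is a product of centered elements in which neighbouring letters come from different members of the family. Reduced words are centered, and they are orthogonal unless they use the same sequence of subalgebras \cite{vdn}.

The next lemma is well known.

\begin{lem}\label{lem: free}
Let $A,B$ be free von Neumann subalgebras of a tracial von Neumann algebra, and let $x\in A$, $y\in B$.
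\begin{enumerate}
\item If $x,y$ are centered, then $1,x,y,xy,yx$ are pairwise orthogonal and $\|xy\|_2=\|x\|_2\|y\|_2$.
\item If $y$ is centered, then $E_A(yxy)=\tau(x)\tau(y^2)$.
\item $\|xy\|\leq\|x\|_2\|y\|+\|x\|\|y\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (2) follow by expanding into reduced words. For (3), let $p$ be the projection of $L^2(A\vee B)$ onto the closed span of the reduced words whose first letter is in $B$. Then $\|x\zeta\|_2=\|x\|_2\|\zeta\|_2$ for $\zeta$ in the range of $p$, and $\|y^*\zeta\|_2=\|y\|_2\|\zeta\|_2$ for $\zeta$ in the range of $1-p$. Thus $\|xp\|\leq\|x\|_2$ and $\|(1-p)y\|\leq\|y\|_2$. Now write $xy=xpy+x(1-p)y$.
\end{proof}

Let $(M,\tau)$ be a tracial von Neumann algebra. Put $\widetilde M=M*L(\Z)$, and let $t$ be the canonical Haar unitary of $L(\Z)$. The algebras $M_i=t^iMt^{-i}$, $i\geq0$, are free. We write $B_j=M_0\vee\dots\vee M_j$, so that $B_0=M$.

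The $*$-algebra $\mathcal A$ generated by $M$ and $t$ is the algebraic free product of $M$ and $\C[\Z]$. Hence a sequence $t_n\in\U(M)$ defines $*$-homomorphisms $\pi_n:\mathcal A\to M$ with $\pi_n|_M=\mathrm{id}$ and $\pi_n(t)=t_n$. We call $(t_n)$ \emph{asymptotically free} if $\tau(\pi_n(a))\to\tau(a)$ for all $a\in\mathcal A$. This notion goes back to Popa \cite{popa}.

\begin{lem}\label{lem: transfer}
Let $(t_n)$ be asymptotically free.
\begin{enumerate}
\item For $a\in\mathcal A$, we have $\|\pi_n(a)\|_2\to\|a\|_2$, and $\pi_n(a)\to E_M(a)$ $\sigma$-weakly.
\item If a von Neumann subalgebra $\C\neq Q\subseteq M$ is normalized by every $t_n$, then $Q'\cap M=\C$. In particular, if $M$ is a II$_1$ factor, then so is $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence $\pi_n(a)$ is bounded in norm. Apply the definition to $a^*a$ and to $ay$ with $y\in M$.

(2) Take centered elements $0\neq x\in Q$ and $z\in Q'\cap M$. Then $\pi_n([z,txt^{-1}])=0$ for all $n$. By (1) and Lemma \ref{lem: free}(1), we get $\sqrt2\|z\|_2\|x\|_2=0$. So $z=0$ and $Q$ is a factor. A matrix subalgebra of a II$_1$ factor has non-trivial relative commutant, which gives the last assertion.
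\end{proof}

The link with mixed identities is taken from \cite{ho,at}. We recall the argument.

\begin{lem}\label{lem: mif}
If $G$ is a countable MIF group, then $L(G)$ is a II$_1$ factor and has an asymptotically free sequence of the form $(u_{g_n})$.
\end{lem}

\begin{proof}
Any two non-trivial normal subgroups of $G*\langle t\rangle$ intersect non-trivially. Indeed, they would otherwise commute, and this is impossible in a free product other than the infinite dihedral group. So, given non-trivial words $w_1,\dots,w_n$, there is $w\neq e$ lying in the normal closure of each of them. If $w(g_n)\neq e$, then $w_i(g_n)\neq e$ for all $i\leq n$.

Enumerating the non-trivial words, we obtain $(g_n)$ such that $\tau(\pi_n(a))\to\tau(a)$ for all $a\in\C[G*\langle t\rangle]$. Kaplansky's density theorem extends this to the monomials $x_0t^{k_1}x_1\cdots t^{k_l}x_l$ with $x_i\in L(G)$, since the error made by approximating the $x_i$ is uniform in $n$. Finally, $G$ is infinite because it satisfies no law, and $L(G)$ is a factor by Lemma \ref{lem: transfer}(2).
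\end{proof}

For a closed subgroup $\T\subseteq\HH\subseteq\U(M)$, we use the bounded part of the Lie algebra of \cite{am}:
\[
\h=\{X\in M:~X^*=-X\ \text{ and }\ e^{sX}\in\HH\ \text{ for all } s\in\R\}.
\]

\begin{lem}\label{lem: lie}
The set $\h$ is a $\sigma$-weakly closed real Lie algebra containing $i\R$. It is invariant under conjugation by every unitary that normalizes $\HH$.
\end{lem}

\begin{proof}
The Lie--Trotter formulas for sums and commutators converge in norm, so $\h$ is a real Lie algebra. For skew-adjoint $X,Y$, we have $\|e^X-e^Y\|_2\leq\|X-Y\|_2$. Hence the unit ball of $\h$ is strongly closed. Being convex, it is $\sigma$-weakly closed, and the Krein--\v{S}mulian theorem applies. The invariance is clear.
\end{proof}

A \emph{real form} of a II$_1$ factor $Q$ is the fixed point algebra of a conjugate-linear $*$-automorphism $\sigma$ of $Q$ with $\sigma^2=\mathrm{id}$. Note that $\tau\circ\sigma=\overline\tau$, so $\tau$ is real on a real form. The algebra $L_\chi(N)$ is the fixed point algebra of $\sum c_gu_g\mapsto\sum\overline{c_g}\chi(g)u_g$.

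\begin{lem}\label{lem: real}
Let $Q\subseteq M$ be II$_1$ factors with $Q'\cap M=\C$. Let $R$ be $Q$ or a real form of $Q$.
\begin{enumerate}
\item Every $u\in\U(R)$ is the exponential of a skew-adjoint element of $R$.
\item If $w\in\U(M)$ normalizes $R$ and $E_Q(w)\neq0$, then $w\in\T\,\U(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $R$ is the fixed point algebra of $\sigma$. Define $f$ on $\T$ by $f(-1)=0$ and $f(e^{i\theta})=i\theta$ for $|\theta|<\pi$. Put $X=f(u)$ and $p=1_{\{-1\}}(u)$. Both functions satisfy $f(\overline z)=\overline{f(z)}$, so $X,p\in R$.

Take a maximal family of non-zero skew-adjoint partial isometries in $pRp$ with orthogonal supports. Let $J$ be its sum and $q=p-J^*J$. By maximality and polar decomposition, $qRq$ has no non-zero skew-adjoint element. So all elements of $qRq$ are self-adjoint, and $qRq$ is commutative. Then $qQq=qRq+iqRq$ is commutative, which forces $q=0$. Thus $J^2=-p$ and $u=e^{X+\pi J}$.

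(2) Put $x=E_Q(w)$. Since $w$ normalizes $Q$, we have $xy=wyw^*x$ for all $y\in Q$. Hence $w^*x$ is a non-zero scalar and $w\in Q$. If $R$ is the fixed point algebra of $\sigma$, then $\sigma(w)y\sigma(w)^*=wyw^*$ for $y\in R$. So $w=\lambda^2\sigma(w)$ for some $\lambda\in\T$, and $\overline\lambda w\in R$.
\end{proof}

\section{Proof of Theorems \ref{thm: group} and \ref{thm: general} and of Corollary \ref{cor}}\label{section: proof}

In the next two propositions, $M$ and $\HH$ are as in Theorem \ref{thm: general}, and $(t_n)$ is an asymptotically free sequence normalizing $\HH$. We begin with the substitute for Cartan's theorem.

\begin{prop}\label{prop: cartan}
Assume that $\HH$ contains some $v\notin\T$ with $|\tau(v)|>\gamma$. Then
\[
Z_u:=\overline{\tau(u)}\,u-\tau(u)\,u^*\in\h\qquad\text{for all } u\in\HH.
\]
Moreover, $\h\neq i\R$.
\end{prop}

\begin{proof}
Let $\widetilde\HH\subseteq\mathcal A$ be the group generated by the groups $t^i\HH t^{-i}$, $i\geq0$. Then $\pi_n(\widetilde\HH)\subseteq\HH$. For $a\in\widetilde\HH$ and $x\in M$, Lemma \ref{lem: transfer}(1) gives $\|\pi_n(a)-x\|_2\to\|a-x\|_2$. Therefore,
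\begin{equation}\label{eq: closure}
\text{every $x\in M$ in the $\|\cdot\|_2$-closure of $\widetilde\HH$ belongs to $\HH$.}
\end{equation}
Each $a\in\widetilde\HH$ lies in some $B_j$. Its conjugates by $t^{l(j+1)}$, $l\geq1$, belong to $\widetilde\HH$. They are free from each other and from $B_j$. We call them \emph{free copies} of $a$.

\medskip
\textbf{Claim 1}: there are $v_k\in\widetilde\HH$, $k\geq1$, with $0<\tau(v_k)<1$ such that $\delta_k=\|v_k^\circ\|_2$ and $\varepsilon_k=\|v_k^\circ\|$ satisfy $\varepsilon_k^5/\delta_k^4\to0$.

\begin{proof}[Proof of Claim 1]
Set $v_0=v$ and $v_{k+1}=v_kv_k'v_k^*v_k'^*$, where $v_k'$ is a free copy of $v_k$. Write $\alpha=\tau(v_k)$, $x=v_k^\circ$ and $x'=(v_k')^\circ$. Then
\[
v_kv_k'=\alpha^2+\alpha x+\alpha x'+xx',\qquad v_k'v_k=\alpha^2+\alpha x+\alpha x'+x'x.
\]
By Lemma \ref{lem: free}(1), the inner product of these two unitaries is $1-\|xx'\|_2^2$. Thus $\tau(v_{k+1})=1-\delta_k^4$, and so
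\[
\delta_{k+1}^2=\delta_k^4(2-\delta_k^4).
\]
We have $0<\delta_0^2<1-\gamma^2=\gamma$, and $0<y^2(2-y^2)<y$ for $0<y<\gamma$. Hence the $\delta_k$ are positive and decrease to $0$. Since $\delta_k^2\leq\delta_{k+1}\leq\sqrt2\,\delta_k^2$, the decay is doubly exponential.

On the other hand, $v_{k+1}-1=[x,x']v_k^*v_k'^*$. By Lemma \ref{lem: free}(3),
\[
\varepsilon_{k+1}\leq2\|v_{k+1}-1\|\leq8\varepsilon_k\delta_k.
\]
So $r_k=\varepsilon_k/\delta_k$ satisfies $r_{k+1}\leq8r_k$. Therefore $\varepsilon_k^5/\delta_k^4=r_k^5\delta_k\to0$.
\end{proof}

As $\delta_k\leq\varepsilon_k$, Claim 1 also gives $\varepsilon_k\to0$. Fix $u\in\HH$ and a large $k$, and abbreviate $Z=Z_u$, $w=v_k$, $\delta=\delta_k$ and $\varepsilon=\varepsilon_k\leq1$. The constants implicit in $O(\cdot)$ below are absolute.

\medskip
\textbf{Claim 2}: there are $b\in\widetilde\HH$ and $\theta\in[\delta^2/\varepsilon,\,2\varepsilon]$ such that $\|b-e^{\theta Z}\|_2=O(\varepsilon^{3/2})$.

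\begin{proof}[Proof of Claim 2]
Put $\alpha=\tau(w)$ and $x=w^\circ$. We have $0<1-\alpha\leq1-\alpha^2=\delta^2\leq\varepsilon^2$, so $\|w-1\|\leq2\varepsilon$. The identity $x+x^*=2(1-\alpha)-(w-1)^*(w-1)$ gives $\|x+x^*\|\leq4\varepsilon^2$. Hence
\begin{equation}\label{eq: square}
\tau(x^2)=-\delta^2+\tau\big(x(x+x^*)\big)=-\delta^2+O(\varepsilon^3).
\end{equation}

Let $m=\lceil1/\varepsilon\rceil$. Take free copies $w_1,\dots,w_m$ of $w$, so that $M,w_1,\dots,w_m$ are free. With $x_i=w_i^\circ$, define
\[
c_i=w_i(uw_iu^*)w_i^*(uw_iu^*)^*\in\widetilde\HH,\qquad d_i=[x_i,ux_iu^*].
\]
Then $c_i-1=d_iw_i^*uw_i^*u^*$. It follows that $\|c_i-1\|=\|d_i\|\leq2\varepsilon^2$ and $\|c_i-1-d_i\|\leq8\varepsilon^3$. Set $b=c_1\cdots c_m$. From $b-1=\sum_ic_1\cdots c_{i-1}(c_i-1)$, we obtain
\begin{equation}\label{eq: linear}
\Big\|b-1-\sum_{i=1}^md_i\Big\|\leq2m^2\varepsilon^4+8m\varepsilon^3=O(\varepsilon^2).
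\end{equation}

Next, Lemma \ref{lem: free}(2) and \eqref{eq: square} yield
\[
E_M(d_i)=\tau(x^2)\big(\tau(u)u^*-\overline{\tau(u)}u\big)=\delta^2Z+O(\varepsilon^3).
\]
The element $d_i-E_M(d_i)$ is a linear combination of reduced words in $M$ and $W^*(w_i)$, each having a letter in $W^*(w_i)$. So these elements are pairwise orthogonal, and their sum has $\|\cdot\|_2$-norm at most $2\sqrt m\,\varepsilon^2=O(\varepsilon^{3/2})$.

Put $\theta=m\delta^2$, which lies in $[\delta^2/\varepsilon,2\varepsilon]$. Together with \eqref{eq: linear}, the above shows that $\|b-1-\theta Z\|_2=O(\varepsilon^{3/2})$. Since $\|Z\|\leq2$, we also have $\|e^{\theta Z}-1-\theta Z\|\leq2\theta^2=O(\varepsilon^2)$. The claim follows.
\end{proof}

Fix $s>0$ and put $l=\lfloor s/\theta\rfloor$. By the bi-invariance of $\|\cdot\|_2$,
\[
\|b^l-e^{l\theta Z}\|_2\leq l\,\|b-e^{\theta Z}\|_2=O\big(s\,\varepsilon^{5/2}/\delta^2\big).
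\]
As $k\to\infty$, the right hand side tends to $0$ by Claim 1, while $l\theta\to s$. So $e^{sZ}\in\HH$ by \eqref{eq: closure}. Taking inverses, we conclude that $Z_u\in\h$.

Every $Z_u$ is centered, so it remains to find $u\in\HH$ with $Z_u\neq0$. We may assume that $\tau(v)>0$. Let $a=v\,tvt^{-1}\in\widetilde\HH$, so that $\tau(a)=\tau(v)^2>0$. With $x=v^\circ$ and $x'=txt^{-1}$, the part of $a-a^*$ consisting of reduced words of length two is $xx'-x'^*x^*\neq0$. Hence
\[
\|Z_{\pi_n(a)}\|_2\longrightarrow\tau(a)\,\|a-a^*\|_2>0,
\]
and $u=\pi_n(a)$ works for large $n$.
\end{proof}

We now determine the Lie algebra. Write $D(x)=x-x^*$.

\begin{prop}\label{prop: associative}
Assume that $\h\neq i\R$. Let $R$ be the $\sigma$-weak closure of the unital real algebra generated by the centered elements of $\h$. Then $D(R)\subseteq\h$.
\end{prop}

\begin{proof}
Let $\kk_0\subseteq\mathcal A$ be the real Lie algebra generated by the $t^i\h t^{-i}$, $i\geq0$. Its $\sigma$-weak closure $\kk$ in $\widetilde M$ is again a Lie algebra. We first check that
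\begin{equation}\label{eq: stable}
E_M(\kk)\subseteq\h\qquad\text{and}\qquad E_{B_j}(\kk)\subseteq\kk\quad\text{for all } j\geq0.
\end{equation}
By normality of the expectations, it suffices to consider $W\in\kk_0$. Then $\pi_n(W)\in\h$, so $E_M(W)\in\h$ by Lemmas \ref{lem: transfer}(1) and \ref{lem: lie}.

Let $\beta_n$ be the trace preserving endomorphism of $\bigvee_{i\geq0}M_i$ that fixes $B_j$ pointwise and agrees with $\mathrm{Ad}(t^n)$ on $M_i$ for $i>j$. Then $\beta_n(W)\in\kk_0$. If a reduced word in the $M_i$ has a letter of index larger than $j$, then its images under the $\beta_n$ are pairwise orthogonal, so they tend to $0$ $\sigma$-weakly. Hence $\beta_n(W)\to E_{B_j}(W)$, and \eqref{eq: stable} follows.

Consider the real vector space $\mathcal I=\{x\in\widetilde M:D(x)\in\kk\}$. It contains $\C$. For skew-adjoint $X$, we have $D([X,x])=[X,D(x)]$, so $[\kk,\mathcal I]\subseteq\mathcal I$.

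Fix a centered $Y\in\h$ with $\|Y\|_2=1$, and put $Y_i=t^iYt^{-i}$. Define
\[
T_j(x)=E_{B_j}([x,Y_{j+1}]),\qquad x\in\widetilde M.
\]
By \eqref{eq: stable}, $T_j$ preserves both $\kk$ and $\mathcal I$. Since $Y_{j+1}$ is free from $B_j$ and $\tau(Y^2)=-1$, Lemma \ref{lem: free}(2) gives
\begin{equation}\label{eq: contraction}
T_j(aY_{j+1}b)=\tau(a)b-\tau(b)a\qquad\text{for all } a,b\in B_j.
\end{equation}
Let $\mathcal J$ be the set of $a\in M$ such that $aY_1\cdots Y_m\in\mathcal I$ for every $m\geq1$. We proceed in three steps.

\medskip
\textbf{Step 1}: $1\in\mathcal J$.

For $I\subseteq\{1,\dots,m\}$, let $Y_I$ be the product of the $Y_i$, $i\in I$, in increasing order. Since the $Y_i$ are skew-adjoint,
\[
W:=[Y_1,[Y_2,\dots[Y_m,Y_{m+1}]\dots]]=\sum_IY_I\,Y_{m+1}\,Y_{I^c}^*.
\]
By freeness, $\tau(Y_I)=0$ unless $I=\emptyset$. So \eqref{eq: contraction} gives $T_m(W)=-D(Y_1\cdots Y_m)$. This element lies in $\kk$, because $W$ does.

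\medskip
\textbf{Step 2}: if $a\in\mathcal J$ and $X\in\h$ is centered, then $Xa\in\mathcal J$.

Fix $m\geq1$ and put $b=aY_1\cdots Y_m$. Then $bY_{m+1}\in\mathcal I$, and therefore
\[
[X,bY_{m+1}]=XbY_{m+1}-bY_{m+1}X\in\mathcal I.
\]
As $Y_1\cdots Y_m$ is orthogonal to $M$, we have $\tau(b)=\tau(Xb)=0$. Also $\tau(X)=0$. By \eqref{eq: contraction}, $T_m([X,bY_{m+1}])=-Xb$. Hence $XaY_1\cdots Y_m\in\mathcal I$.

\medskip
\textbf{Step 3}: if $a\in\mathcal J$, then $D(a)\in\h$.

Indeed, $T_0(aY_1)=\tau(a)-a$ lies in $\mathcal I$. Thus $D(a)\in\kk\cap M$, which is contained in $\h$ by \eqref{eq: stable}.

\medskip
By the three steps, $D(a)\in\h$ whenever $a$ is a product of centered elements of $\h$. The map $D$ is real linear and $\sigma$-weakly continuous, so $D(R)\subseteq\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
The two alternatives exclude each other, since $\T\,\U(R)/\T$ is not discrete. Assume that (1) fails. Then $\h\neq i\R$ by Proposition \ref{prop: cartan}. Let $R$ be as in Proposition \ref{prop: associative}. It is a real $*$-algebra, and by Lemma \ref{lem: lie} it is normalized by every unitary that normalizes $\HH$. Let $Q$ be the von Neumann algebra generated by $R$. By Lemma \ref{lem: transfer}(2), $Q$ is a II$_1$ factor with $Q'\cap M=\C$.

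For $x\in R$, the elements $t_nxt_n^*\in R$ converge $\sigma$-weakly to $\tau(x)1$. Hence
\begin{equation}\label{eq: trace}
\tau(x)1\in R\qquad\text{for all } x\in R.
\end{equation}

\textbf{Case 1}: $\tau$ is not real on $R$. Then $\C\subseteq R$ by \eqref{eq: trace}, so $R=Q$.

\textbf{Case 2}: $\tau$ is real on $R$. Then $\|x+iy\|_2^2=\|x\|_2^2+\|y\|_2^2$ for $x,y\in R$. So $\sigma(x+iy)=x-iy$ defines a conjugate-linear involutive $*$-automorphism of $R+iR$ with $\tau\circ\sigma=\overline\tau$. It extends normally to $Q$. The map $\frac12(\mathrm{id}+\sigma)$ is $\sigma$-weakly continuous and sends $R+iR$ into $R$, so the fixed point algebra of $\sigma$ is $R$. Thus $R$ is a real form of $Q$.

In both cases, $\h$ contains all skew-adjoint elements of $R$ by Proposition \ref{prop: associative}. Lemma \ref{lem: real}(1) gives $\T\,\U(R)\subseteq\HH$. Every $u\in\HH$ normalizes $R$. So, by Lemma \ref{lem: real}(2), either $E_Q(u)=0$ or $u\in\T\,\U(R)$.
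\end{proof}

We turn to group factors.

\begin{proof}[Proof of Theorem \ref{thm: group}]
Put $M=L(G)$, and let $t_n=u_{g_n}$ be as in Lemma \ref{lem: mif}.

(2)$\Rightarrow$(1). The group $\T\,\U(R)$ is closed and normalized by $G$, and it contains $u_g$ for all $g\in N$. It is not discrete modulo $\T$, because $L(N)$ is a II$_1$ factor by Lemma \ref{lem: transfer}(2). Its cosets indexed by $K/N$ are pairwise orthogonal, so their union $\HH$ is closed. Clearly $\HH$ is a group normalized by $G$.

(1)$\Rightarrow$(2). Let $R\subseteq Q$ be given by Theorem \ref{thm: general}. Both are normalized by $G$.

\medskip
\textbf{Claim}: if $x\in R$, $g\in G$ and $c=\tau(xu_g^*)$, then $cu_g\in R$.

\begin{proof}[Proof of the Claim]
By \eqref{eq: trace}, we may assume that $g\neq e$ and that $x$ is centered. In $\mathcal A$, put
\[
y=txt^{-1},\qquad h=tu_gt^{-1},\qquad k=u_gh,\qquad z=k\,xy\,k^*y^*.
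\]
Since $\pi_n(k)$ is a canonical unitary and $\pi_n(y)\in R$, we have $\pi_n(z)\in R$. Hence $E_M(z)\in R$ by Lemma \ref{lem: transfer}(1).

Both $yh^*$ and $xu_g^*$ have trace $c$. Expanding into reduced words in $M_0$ and $M_1$, we get
\[
k\,xy\,k^*=u_g\,h\,x\,(yh^*)\,u_g^*=c^2\,u_gh+c\,u_g\,h\,(xu_g^*)^\circ+u_g\,h\,x\,(yh^*)^\circ u_g^*.
\]
The last two terms end with a letter from $M_0$. They remain reduced after multiplication by $y^*$ on the right, so they contribute nothing to $E_M(z)$. Therefore
\[
E_M(z)=c^2\,\tau(hy^*)\,u_g=|c|^2\,cu_g,
\]
and the claim follows.
\end{proof}

Let $N$ be the set of $g\in G$ such that $\lambda u_g\in R$ for some $\lambda\in\T$. This is a normal subgroup of $G$. By the Claim, every element of $R$ has Fourier support in $N$. Hence $Q=L(N)$ and $N\neq\{e\}$.

Suppose that $R\neq Q$, so that $R$ is the fixed point algebra of some $\sigma$. If $\lambda\in\T$ and $\lambda u_g\in R$, then $\sigma(u_g)=\lambda^2u_g$. Thus $\sigma(u_g)=\chi(g)u_g$ for a homomorphism $\chi:N\to\T$. It is $G$-invariant because $R$ is. So $R=L_\chi(N)$.

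Finally, let $K=\{g\in G:u_g\in\HH\}$. This is a normal subgroup of $G$ containing $N$. Given $u\in\HH$, choose $g\in G$ with $\tau(uu_g^*)\neq0$. The unitary $uu_g^*$ normalizes $R$, so it lies in $\T\,\U(R)\subseteq\HH$ by Lemma \ref{lem: real}(2). Hence $g\in K$ and $u\in\T\,\U(R)u_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) First, $PO(M)\neq P\U(M)$. Indeed, elements of $\U(L_1(G))$ have spectral distributions invariant under complex conjugation, whereas no rotation of a measure with three atoms of distinct masses has this property.

Let $\HH$ be a closed subgroup containing $\T\,\U(L_1(G))$. It contains $G$ and is not discrete modulo $\T$, so Theorem \ref{thm: group} applies. The skew-adjoint elements of $L_1(G)$ are centered elements of $\h$, so they lie in the algebra $R$ of Proposition \ref{prop: associative}. By Lemma \ref{lem: real}(1), $R$ contains every $u_g$. Hence $R=L_1(G)$ or $R=M$, and $\HH/\T$ is $PO(M)$ or $P\U(M)$.

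(2) Apply Theorem \ref{thm: group} to the closure of a non-discrete subgroup containing $G$. We get $N=G$, and $\chi=1$ because $G$ is perfect. For the second assertion, note that a closed subgroup properly containing a maximal discrete one is not discrete.

(3) Let $\HH$ be the closed group generated by $\T$, $G$ and $u$. The assumption on the support gives $u\notin\T$. So the second alternative of Theorem \ref{thm: general} holds, with $R$ as in Theorem \ref{thm: group}. As $\tau(u)\neq0$, we have $u\in\T\,\U(R)$, and thus $N=G$. If $R=L_\chi(G)$, then $\tau$ is real on $R$, and $\tau(u)>0$ forces $u\in R$. This is excluded, so $R=M$.
\end{proof}

Let us also verify the example from the introduction. There, $G=PSL_n(\Z)$ is perfect and normally generated by $g$, and $u_g$ is a Haar unitary. For $u=\exp(\frac i2(u_g+u_g^*))$, we have
\[
\tau(u)=\frac1{2\pi}\int_0^{2\pi}\cos(\cos\theta)\,d\theta\geq\frac34>\gamma,\qquad
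\tau(uu_g^*)=\frac i{2\pi}\int_0^{2\pi}\sin(\cos\theta)\cos\theta\,d\theta.
\]
The second number is non-zero and purely imaginary, so Corollary \ref{cor}(3) applies.

\section{Remarks and open questions}\label{section: remarks}

Applying Theorem \ref{thm: group} to the connected group $\U(P)$, for a $G$-invariant von Neumann subalgebra $P\neq\C$, gives $P=L(N)$. This recovers the ISR property of MIF groups, which is due to \cite{akp}.

Some hypothesis on $G$ is needed in Theorem \ref{thm: group}. If $G=G_1\times G_2$ with both factors icc, then the unitaries $u_1\otimes u_2$ with $u_i\in\U(L(G_i))$ form a non-discrete closed subgroup that contains $G$ and is not on our list. If $G$ has an infinite abelian normal subgroup $A$, then the self-adjoint unitaries of $L(A)$ form a closed subgroup normalized by $G$. It is not discrete modulo $\T$, yet it has no non-trivial one-parameter subgroup. These examples suggest the following.

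\begin{question}
Let $G$ have trivial amenable radical, and assume that any two non-trivial normal subgroups of $G$ intersect non-trivially. Does the conclusion of Theorem \ref{thm: group} hold for $G$?
\end{question}

The constant $\gamma$ comes from one particular word, namely the commutator of two free copies. We do not know whether other words do better.

\begin{question}
What is the smallest constant that can replace $\gamma$ in Theorem \ref{thm: general}?
\end{question}

Finally, the passage from $M*L(\Z)$ to $M$ only controls the norm $\|\cdot\|_2$, so our argument does not apply to reduced group $C^*$-algebras as it stands.

\begin{question}
Let $G$ be a non-abelian free group. What are the norm closed subgroups of $\U(C^*_r(G))$ that contain $\T$ and $G$ and are not discrete modulo $\T$?
\end{question}

\end{document}
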